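\documentclass[a4paper,12pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amssymb,amsmath,amsthm,times,mathrsfs,fullpage}

\def\Binom{{\rm Binom}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\ve{\varepsilon}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Exhaustive search in random graphs: an elementary approach
to the $n^{c\log n}$-asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banderier, Hwang, Ravelomanana and Zacharovas found the precise
asymptotics of the expected cost of the exhaustive search for a
maximum independent set in the $\mathscr{G}_{n,p}$-model. We give a
short proof of their theorem, with the same periodic factor and the
same error term. A random ordering of the vertices shows that the
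expected cost is close to $\sum_j a_ja_{j+1}/(a_j+a_{j+1})$, where
$a_j$ is the expected number of independent sets of size $j$.
Stirling's formula does the rest. No generating function, integral
transform or complex variable is needed.
\end{abstract}

\section{Introduction}

A set of vertices of a graph $\Gamma$ is \emph{independent} if it
spans no edge. The largest size $\alpha(\Gamma)$ of such a set is
NP-hard to compute, and the most direct way to find it is to branch
on a vertex $v$:
\begin{align}\label{alpha}
    \alpha(\Gamma)=\max\bigl\{\alpha(\Gamma\setminus\{v\}),\
    1+\alpha(\Gamma\setminus N^*(v))\bigr\},
\end{align}
where $N^*(v)$ consists of $v$ and its neighbors. Bounds of the form
$n^{c\log n}$ for such algorithms on random graphs go back to
\citet{chvatal77} and \citet{pittel82}. For the closely related
backtracking algorithm, see \citet{wilf02}.

\citet{bhrz14} went much further for the algorithm \eqref{alpha}.
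Suppose that each pair among $n$ vertices is joined independently
with probability $p=1-q$ (the $\mathscr{G}_{n,p}$-model). The
expected cost $\mu_n$ studied in their paper is given by $\mu_0=0$,
$\mu_1=1$ and
\begin{align}\label{rec}
    \mu_n=\mu_{n-1}+\sum_{0\le k<n}\binom{n-1}{k}q^kp^{n-1-k}\mu_k
    \qquad(n\ge2).
\end{align}
Their main result, Theorem~\ref{main} below, implies that, with
$\kappa:=1/q$,
\[
    \log\mu_n=\frac{\left(\log\frac{n}{\log_\kappa n}\right)^2}
    {2\log\kappa}+\left(\tfrac12+\tfrac1{\log\kappa}\right)\log n
    -\log\log n+P\left(\log_\kappa\tfrac{n}{\log_\kappa n}\right)
    +o(1),
\]
for an explicit periodic function $P$. The same pattern occurs in
the partition problem of \citet{mahler40} and \citet{debruijn48}.

Their proof, the only one we know of, passes from \eqref{rec} to a
Poisson generating function and then to its Laplace transform. It
returns to $\mu_n$ through two complex integrals, one for the
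saddle-point inversion of the transform and one for the
de-Poissonization. Finally, an expansion of the Lambert $W$-function
puts the result in explicit form. (For a recent elementary treatment
of de-Poissonization in general, see \citealp{zacharovas25}.)

We avoid all these steps by comparing $\mu_n$ directly with the
numbers
\begin{align}\label{aj}
    a_j:=\binom nj q^{j(j-1)/2},
\end{align}
the expected numbers of independent sets of size $j$; see
\citet{matula70}. The proof has three parts.
\begin{description}
\item[\qquad Counting:] The cost is the number of independent sets
that can be extended by a later vertex.
\item[\qquad Averaging:] On average, about
$a_ja_{j+1}/(a_j+a_{j+1})$ of these sets have size $j$.
\item[\qquad Summing:] After scaling, $a_j$ is close to a Gaussian
function of $j$ of fixed width. The periodic factor records the
position of its center relative to the integers.
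\end{description}

Several ingredients have precedents. The identity in
Lemma~\ref{exact} is equivalent to formula (3.4) of
\citet{bhrz14},\footnote{All comparisons with that paper, and all
numbers quoted from it, refer to its arXiv version.} which is
obtained there by Laplace inversion and is not used for the
asymptotics. We prove it by the random-ordering device familiar from
the Caro--Wei bound; see \citet{alon16}. \citet{bourgeois15} bound
the cost of exhaustive search by the number of independent sets, up
to a polynomial factor. Expanding a sum around its largest terms is
the classical discrete Laplace method. \citet{zhang06} uses it to
extract theta functions from $q$-series, and \citet{bodini26} applies
it to the number of maximal cliques, with the same combination of
Stirling's formula and a completed square as in our
Lemma~\ref{gauss}. Our contribution is the comparison in
Proposition~\ref{compare} and the short route to the theorem that it
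provides.

Section~\ref{sec:ec} contains the complete proof. In
Section~\ref{sec:alt} we change one parameter and obtain a second
approximation with a smaller error.

\medskip
\noindent\textbf{Notations.} The probability $p\in(0,1)$ is fixed,
and implied constants depend only on $p$. We set $\binom nj=0$, and
hence $a_j=0$, for integers $j<0$ and $j>n$. The fractional part of
$u$ is written $\{u\}$.

\section{Expected cost}\label{sec:ec}

\subsection{Preliminaries and main result}

Define
\begin{align}\label{G}
    G(u):=\sum_{j\in\Z}\frac{q^{(j-u)(j-u+1)/2}}{1+q^{j-u}}
    \qquad(u\in\mathbb{R}).
\end{align}
The series has positive terms and converges locally uniformly, and a
shift of $j$ gives $G(u+1)=G(u)$. Thus $G$ is continuous,
$1$-periodic, and bounded between two positive constants. Replacing
$u$ by $\{u\}$ and expanding the exponent gives
\[
    G(u)=q^{(\{u\}^2-\{u\})/2}\sum_{j\in\Z}
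    \frac{q^{j(j+1)/2}}{1+q^{j-\{u\}}}\,q^{-j\{u\}},
\]
which is the form used by \citet{bhrz14}.

\begin{thm}[{\citealp[Theorem 2.1]{bhrz14}}]\label{main}
As $n\to\infty$,
\[
    \mu_n=\frac{G\left(\log_\kappa\frac{n}{\log_\kappa n}\right)}
    {\sqrt{2\pi}}\cdot\frac{n^{1/\log\kappa+1/2}}{\log_\kappa n}
    \exp\left(\frac{\left(\log\frac{n}{\log_\kappa n}\right)^2}
    {2\log\kappa}\right)
    \left(1+O\left(\frac{(\log\log n)^2}{\log n}\right)\right).
\]
\end{thm}

\subsection{Reduction to the numbers $a_j$}

\paragraph{Extendable sets.}
Let the vertices of $\Gamma$ be linearly ordered. Call an independent
set $S$, possibly empty, \emph{extendable} if some vertex comes after
all the elements of $S$ and is adjacent to none of them. Let
$X(\Gamma)$ be the number of extendable sets.

\begin{lem}\label{exact}
For $n\ge1$, with $B_j\sim\Binom(n-j;q^j)$,
\begin{align}\label{mu-exact}
    \mu_n=\sum_{0\le j<n}a_j\,\E\left(\frac{B_j}{j+B_j}\right).
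\end{align}
\end{lem}
\begin{proof}
We show that both sides equal $\E(X(\Gamma))$ under the
$\mathscr{G}_{n,p}$-model.

We have $X(\Gamma)=0$ if $\Gamma$ has no vertex, and $X(\Gamma)=1$ if
it has one. Otherwise, let $v$ be its first vertex. The extendable
sets avoiding $v$ are those of $\Gamma\setminus\{v\}$, the empty set
being extendable in both graphs. Those containing $v$ are obtained by
adding $v$ to an extendable set of $\Gamma\setminus N^*(v)$. Hence
\[
    X(\Gamma)=X(\Gamma\setminus\{v\})+X(\Gamma\setminus N^*(v)).
\]
The number $k$ of vertices of $\Gamma\setminus N^*(v)$ is
$\Binom(n-1;q)$, and given $N^*(v)$ this graph follows the
$\mathscr{G}_{k,p}$-model. So $\E(X(\Gamma))$ satisfies \eqref{rec}
and equals $\mu_n$.

The model is invariant under relabeling, so we may take the order to
be uniformly random and independent of $\Gamma$. Fix a set $S$ of
$j<n$ vertices (the full vertex set is never extendable). It spans no
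edge with probability $q^{j(j-1)/2}$. Independently of this event,
the number $B_j$ of outside vertices with no neighbor in $S$ is
$\Binom(n-j;q^j)$. If $S$ spans no edge, then it is extendable exactly
when the last of these $j+B_j$ vertices lies outside $S$. Given
$\Gamma$, this has probability $B_j/(j+B_j)$. Summing over $S$ gives
the right-hand side of \eqref{mu-exact}.
\end{proof}

\paragraph{Harmonic means.}
For $x,y\ge0$, let $H(x,y):=xy/(x+y)$, with $H(0,0):=0$. This
function is continuous and homogeneous of degree one. Its partial
derivatives $y^2/(x+y)^2$ and $x^2/(x+y)^2$ lie in $[0,1]$, so
\begin{align}\label{lip}
    |H(x,y)-H(x',y')|\le|x-x'|+|y-y'|.
\end{align}

\begin{prop}\label{compare}
For $n\ge1$,
\[
    0\le\mu_n-\sum_{j\in\Z}H(a_j,a_{j+1})
    \le\sum_{j\ge0}\frac{a_j}{j+1}.
\]
\end{prop}
\begin{proof}
Fix $0\le j<n$, and write $B:=B_j$ and $\lambda:=\E(B)=(n-j)q^j$.
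The variance of $B$ is at most $\lambda$, so
$\E(B(j+B))\le\lambda(j+1+\lambda)$. The Cauchy--Schwarz inequality
(on the left) and Jensen's inequality (on the right) give
\[
    \frac{\lambda}{j+1+\lambda}
    \le\frac{(\E(B))^2}{\E(B(j+B))}
    \le\E\left(\frac{B}{j+B}\right)
    \le\frac{\lambda}{j+\lambda}.
\]
The two ends differ by
$\lambda/((j+\lambda)(j+1+\lambda))\le1/(j+1)$. By \eqref{aj} we have
$\lambda=(j+1)a_{j+1}/a_j$, so $a_j$ times the left end is
$H(a_j,a_{j+1})$. Now multiply by $a_j$, sum over $j$ and use
\eqref{mu-exact}, noting that $H(a_j,a_{j+1})=0$ for $j<0$ and for
$j\ge n$.
\end{proof}

\subsection{Asymptotics of $a_j$}

For large $n$, put
\begin{align}\label{param}
    L:=\log_\kappa n,\qquad u:=\log_\kappa\frac nL,\qquad
    A:=\frac{e^L\kappa^{u(u+1)/2}}{\sqrt{2\pi L}},\qquad
    \ve:=\frac{1+(L-u)^2}{L},
\end{align}
and let $\theta_j:=q^{(j-u)(j-u-1)/2}$ for $j\in\Z$.

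\begin{lem}\label{gauss}
As $n\to\infty$,
\[
    \sum_{j\in\Z}|a_j-A\theta_j|=O(A\ve)
    \qquad\text{and}\qquad
    \sum_{j\ge0}\frac{a_j}{j+1}=O(A\ve).
\]
\end{lem}
\begin{proof}
Since $n/L=q^{-u}$, completing the square gives
$(n/L)^jq^{j(j-1)/2}=\kappa^{u(u+1)/2}\theta_j$. We therefore have
the exact factorization $a_j=A\theta_j\rho_j$, where
\[
    \rho_j:=\sqrt{2\pi L}\,\frac{e^{-L}L^j}{j!}
    \prod_{0\le i<j}\left(1-\frac in\right)\qquad(0\le j\le n),
\]
and $\rho_j:=0$ for all other $j$. We claim that, uniformly for
$j\in\Z$,
\begin{align}\label{rho}
    \rho_j=O(1)\qquad\text{and}\qquad
    \rho_j=1+O\left(\frac{1+(j-L)^2}{L}\right).
\end{align}
Write $d:=j-L$. If $|d|\le\sqrt L$, then Stirling's formula and
$\log(1+x)=x+O(x^2)$ give
\[
    \log\left(\sqrt{2\pi L}\,\frac{e^{-L}L^j}{j!}\right)
    =d-\left(L+d+\tfrac12\right)\log\left(1+\frac dL\right)
    +O\left(\frac1L\right)=O\left(\frac{1+d^2}{L}\right),
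\]
while the product in $\rho_j$ is $1+O(L^2/n)=1+O(1/L)$. This proves
\eqref{rho} in that range. The quotient $L^j/j!$ is largest at
$j=\lfloor L\rfloor$, which lies in the range, and the product never
exceeds $1$. So $\rho_j=O(1)$ for all $j$. When $|d|>\sqrt L$, this
bound already implies the second estimate in \eqref{rho}.

For $j\ge0$ we also have $L\le j+|d|\le(j+1)(1+|d|)$, whence
$1/(j+1)=O((1+d^2)/L)$. Together with \eqref{rho}, this shows that
both sums in the lemma are at most a constant times
\[
    \frac AL\sum_{j\in\Z}\bigl(1+(j-L)^2\bigr)\theta_j
    \le 2A\ve\sum_{j\in\Z}\bigl(1+(j-u)^2\bigr)\theta_j.
\]
The last series is a continuous $1$-periodic function of $u$, and is
therefore bounded.
\end{proof}

\subsection{Asymptotics of $\mu_n$}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\theta_{j+1}=q^{j-u}\theta_j$, we have
$H(\theta_j,\theta_{j+1})=\theta_{j+1}/(1+q^{j-u})$, which is the
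$j$th term of \eqref{G}. By Proposition~\ref{compare},
Lemma~\ref{gauss} and \eqref{lip},
\begin{align}\label{final}
    \mu_n=\sum_{j\in\Z}H(a_j,a_{j+1})+O(A\ve)
    =\sum_{j\in\Z}H(A\theta_j,A\theta_{j+1})+O(A\ve)
    =A\bigl(G(u)+O(\ve)\bigr).
\end{align}
From $e^L=n^{1/\log\kappa}$ and $\kappa^u=n/L$ we get
\[
    A=\frac{n^{1/\log\kappa+1/2}}{\sqrt{2\pi}\,L}
    \exp\left(\frac{(\log(n/L))^2}{2\log\kappa}\right),
\]
and from $L-u=\log_\kappa L$ we get
$\ve=O((\log\log n)^2/\log n)$. As $G$ is bounded away from zero,
\eqref{final} is the assertion of the theorem.
\end{proof}

\section{An alternative approximation}\label{sec:alt}

The factor $(\log\log n)^2$ in Theorem~\ref{main} comes from the
distance between $L$ and $u$, the centers of the two factors $\rho_j$
and $\theta_j$. It disappears if the centers are made to coincide.

\begin{thm}\label{alt}
Let $\ell>0$ be the solution of $\ell\kappa^\ell=n$. As $n\to\infty$,
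\[
    \mu_n=\frac{e^\ell\kappa^{\ell(\ell+1)/2}}{\sqrt{2\pi\ell}}\,
    G(\ell)\left(1+O\left(\frac1{\log n}\right)\right).
\]
\end{thm}
\begin{proof}
The proofs of Lemma~\ref{gauss} and \eqref{final} use the value of
$L$ only through $L\to\infty$ and $L^3=O(n)$, with $u$, $A$ and $\ve$
defined from $L$ as in \eqref{param}. We may thus take
$L=\ell\sim\log_\kappa n$. Then $u=\ell$ and $\ve=1/\ell$.
\end{proof}

This is the leading term of the saddle-point expansion in
Proposition~2.4 of \citet{bhrz14}, whose parameter $r$ equals
$\kappa^{-\ell}$.

\section*{Concluding remarks}

The expected number $J_n=\sum_{j\ge1}a_j$ of nonempty independent
sets, which governs the backtracking algorithm, requires only
Lemma~\ref{gauss}. That lemma gives
\[
    J_n=A\Biggl(\,\sum_{j\in\Z}q^{(j-u)(j-u-1)/2}+O(\ve)\Biggr),
\]
with the parameters \eqref{param}, as also found by \citet{bhrz14}.
The two periodic factors are thus built from the same sequence:
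$\sum_j\theta_j$ for $J_n$, and $\sum_jH(\theta_j,\theta_{j+1})$ for
$\mu_n$.

The analytic method of \citet{bhrz14} also yields the higher terms
of the expansion of $\mu_n$, and their paper proves limit laws for two
idealized versions of the cost. These further results are separate
from Theorem~\ref{main} and are not reproved here.

\end{document}
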